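\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts,hyperref}

\title{On the coprime generators of the elliptic Hall category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Unip}{\mathcal{U}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
\newcommand{\Cfrak}{\mathfrak{C}}
\newcommand{\Xfrak}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
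\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\gr}{gr}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Bezrukavnikov, Losev and Ma showed that the coprime generators of the elliptic Hall category are the Hodge associated graded sheaves of cuspidal $D$-modules. We give a short proof. The underlying isomorphism of Hodge modules is established for all $n$-cycles at once, by conjugating to the Coxeter element, for which the relevant fibers are affine spaces. The passage to coherent sheaves is a comparison of two Koszul complexes.
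\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the generators of the elliptic Hall category. The positive half of the elliptic Hall algebra has standard generators indexed by pairs of integers $(n,d)$ with $n>0$. It is expected to be categorified by the traces of the affine Hecke categories of the groups $\GL_n$, see \cite{GN,BLM}. By \cite{BNP}, such a trace is a category of coherent sheaves on the derived scheme of commuting pairs in $\GL_n\times\gl_n$, and the trace functor is an explicit pull-push functor $\wt\CH$. For coprime $n$ and $d$, the generator should correspond to the image under $\wt\CH$ of the $d$-th power of the basic length $0$ object $\varpi$.

Bezrukavnikov, Losev and Ma \cite{BLM} computed this image, and our purpose is to give a simpler proof of their result. We recall it for $G=\SL_n$, leaving the definitions to later sections. Let $Z$ be the center of $G$, let $c$ be the standard Coxeter element, and let $1\leq a\leq n-1$ be coprime to $n$. Write $\Nbb_a$ for the cuspidal Hodge module on the unipotent cone with central character $z\mapsto z^a$, and put
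\[
m_a=\frac{n-1+a(n-a)}{2}.
\]
The main theorem, \cite[Theorem 4.3]{BLM}, evaluates the character functor $\CH$ on a costandard object with monodromy $\theta=e^{2\pi i\rho/n}$:
\begin{equation}\label{eq:A}
\CH(\nabla_{c^a,\theta})\cong\bigoplus_{z\in Z}z\Nbb_a(-m_a).
\end{equation}
Its coherent form, \cite[Corollaries 4.6 and 4.7]{BLM}, is the isomorphism
\begin{equation}\label{eq:B}
\wt\CH(\varpi^a)\cong\gr\Bigl(\bigoplus_{z\in Z}z\Nbb_a(-m_a)\Bigr),
\end{equation}
together with a version for $\GL_n$. We prove all three statements, including the Tate twists and the gradings. No result of \cite{BLM} is used.

Here is the idea. The left hand side of \eqref{eq:A} is the direct image of a rank one local system on the variety
\[
X_w=\{(g,F)\mid \text{the flags $F$ and $gF$ are in relative position $w$}\}
\]
for $w=c^a$. The center acts on this local system by a faithful character. Nonzero equivariant local systems with such a central character exist on $X_w$ only if $w$ is an $n$-cycle. In the Deligne--Lusztig comparison of $X_w$ with $X_{sws}$, the only error term comes from a permutation of the opposite sign, so it vanishes. All $n$-cycles therefore give the same answer, up to a shift and a twist read off from the length. For $w=c$, the fiber over a regular unipotent $g$ is the space of cyclic lines for $g$, which is $\mathbb{A}^{n-1}$. This proves \eqref{eq:A}.

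The proof in \cite{BLM} studies $X_{c^a}$ directly. It uses a cross-section theorem for convex elements, the decomposition theorem and Artin vanishing to reduce to an unknown Hodge structure. That structure is then determined by an Euler characteristic formula of Kim, by weights, and by comparing complex conjugation with the diagram automorphism. None of these steps is needed here.

For \eqref{eq:B}, we use that the right hand side is a sheaf, so that the isomorphism can be checked on the smooth variety $T^*G$. There both sides are direct images of Koszul complexes, and one exact sequence of logarithmic forms identifies these complexes. This makes it unnecessary to construct $\gr$ on equivariant dg categories and to prove its compatibility with $\CH$, as is done in \cite[Section 2]{BLM}.

Let us indicate what is borrowed. The comparison of $w$ with $sws$ goes back to the proof of \cite[Theorem 1.6]{DL}. Lusztig applied it to the varieties $X_w$ with constant coefficients in \cite[2.2]{Lcl}, and \cite[2.4]{Lcl} contains a calculation close to our Coxeter case. The use of central characters to force vanishing on $\SL_n$ is also due to Lusztig, cf.\ \cite[\S10]{Lic}, and it appears in \cite[Lemma 4.5]{BLM}. Our contribution to \eqref{eq:A} is to apply it on the varieties $X_w$ as well, which turns the comparison into an isomorphism. Section \ref{S:gr} is a shortened form of \cite[Section 3]{BLM}, see also \cite{Ma}. It uses the same Bott--Samelson resolution, Deligne lattice and theorem from \cite{BR}, but works over $G$ from the start. We do not reprove the formulas of \cite{BLM} for general monodromy, or the results there on parabolic induction and symmetric group actions.

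The note has three further sections. Section \ref{S:prelim} fixes conventions and states the facts from Hodge theory that we quote. Section \ref{S:gr} reduces \eqref{eq:B} to \eqref{eq:A}. Section \ref{S:traces} contains the proof of \eqref{eq:A}, which is independent of Section \ref{S:gr}, and the passage to $\GL_n$.

\section{Preliminaries}\label{S:prelim}

Throughout, $n\geq2$ and $G=\SL_n(\C)$, with center $Z$, Lie algebra $\g$ and Weyl group $W=S_n$. Let $B=TU$ be the upper triangular subgroup. The notation $s_k,\alpha_k,\omega_k,\rho$ has its usual meaning. The Coxeter element $c=s_1\cdots s_{n-1}$ sends $i$ to $i+1$ modulo $n$. For $1\leq a\leq n-1$ we have
\begin{equation}\label{eq:ca}
\ell(c^a)=a(n-a),\qquad \rho-c^a\rho=n\omega_a.
\end{equation}
Let $\Bcal=G/B$ be the flag variety and $b=\dim\Bcal$. We write $F\xrightarrow{w}F'$ if $(F,F')$ lies in the $G$-orbit of $(B,wB)$. For a simple reflection $s=s_k$, let $\Pcal_s$ be the variety of partial flags with the $k$-th step omitted. Put $\Ocal(\nu)=G\times^B\C_{-\nu}$, so that $\omega_\Bcal=\Ocal(-2\rho)$, and $\Ocal(\nu,\nu')=\Ocal(\nu)\boxtimes\Ocal(\nu')$. Pullbacks of vector bundles are usually left implicit.

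\subsection{Mixed Hodge modules and their associated graded}
We use mixed Hodge modules \cite{S88,S90} with complex coefficients, and left $D$-modules. Functors are derived. The two direct images of Hodge modules are denoted by $f_\dagger$ and $f_!$, while $f_*$ and $f^*$ refer to coherent sheaves. Since $G$ is connected, any isomorphism between $G$-equivariant Hodge modules is equivariant.

A local system $\Fbb$ with finite monodromy on a smooth variety $X$ is regarded as a variation of Hodge structure of type $(0,0)$, placed in degree $0$. Thus $\Fbb[\dim X]$ is a Hodge module. If $f:X'\to X$ is a bundle of affine spaces of dimension $k$, and $\Dbb$ denotes duality, then
\begin{equation}\label{eq:standard}
f_!f^{-1}\Fbb\cong\Fbb[-2k](-k),\qquad \Dbb(\Fbb[\dim X])\cong\Fbb^\vee[\dim X](\dim X).
\end{equation}

The associated graded of a Hodge module on $X$ for the Hodge filtration is a $\C^\times$-equivariant coherent sheaf on $T^*X$. The shift $\langle k\rangle$ raises degrees by $k$. The \emph{derived zero locus} of a section of a vector bundle is the derived scheme whose structure sheaf is the Koszul complex of the section. Only Section \ref{S:gr} needs the following formula.

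\begin{prop}[Saito, Laumon]\label{prop:SL}
Let $f:M\to X$ be a projective morphism of smooth varieties, let $E\subset M$ be a simple normal crossing divisor, and let $f^\circ$ be the restriction of $f$ to $M\setminus E$. Let $\Fbb$ be a rank one local system with finite monodromy on $M\setminus E$, and let $\Lcal$ be its Deligne lattice on $M$ with residues in $[-1,0)$. Let $\Sigma$ be the derived zero locus, in $M\times_XT^*X$, of the section $(y,\eta)\mapsto f^*\eta$ of $\Omega^1_M(\log E)$, and let $\phi:\Sigma\to T^*X$ be the projection. Then for all $i$,
\[
\gr\Hcal^i\bigl(f^\circ_\dagger\Fbb[\dim M]\bigr)\cong\Hcal^i\phi_*\bigl(\Lcal\otimes\omega_{M/X}\bigr)\langle\dim X-\dim M\rangle.
\]
The isomorphism is canonical, hence equivariant for any group acting on the data.
\end{prop}

This combines two standard facts. First, by \cite[(3.10)]{S90}, the $\dagger$-extension of $\Fbb[\dim M]$ to $M$ has Hodge filtration $\mathrm{F}_k\Dcal_M\cdot\Lcal$. Locally it is the quotient of $\Dcal_M$ by operators $q_i\partial_{q_i}-r_i$ and $\partial_{y_k}$, where $E=\{\prod q_i=0\}$. Their symbols form a regular sequence, so the associated graded is $\Lcal$ tensored with the Koszul complex of the tautological section of $\Omega^1_M(\log E)$ on $T^*M$. Second, $\gr$ transforms $f_\dagger$ into pull-push along $T^*M\leftarrow M\times_XT^*X\to T^*X$, twisted by $\omega_{M/X}\langle\dim X-\dim M\rangle$. This is \cite[2.3.2]{La} together with the strictness of projective direct images \cite[Theorem 2.14]{S90}.

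\subsection{The character functor}\label{SS:CH}
For $w\in W$ choose a representative $\dot w\in G$, and define $t:BwB\to T$ by $y\in U\dot w\,t(y)U$. Let $\lambda$ be a rational weight such that $\lambda-w\lambda$ is integral, and put $\theta=e^{2\pi i\lambda}$. The multivalued function $\psi=t^\lambda$ generates a rank one connection on $BwB$. It is $U\times U$-invariant, and $\psi(h^{-1}yh)=h^{\lambda-w\lambda}\psi(y)$ for $h\in T$. So the connection is equivariant under conjugation by $B$, and
\begin{equation}\label{eq:weight}
\text{the generator $\psi$ has weight $\lambda-w\lambda$.}
\end{equation}
It induces a $G$-equivariant connection on the stratum $G\times^B(BwB/U)$ of $Y=G\times^B(G/U)$, where $B$ acts by conjugation. The costandard object $\nabla_{w,\theta}$ is the $\dagger$-extension to $Y$ of the corresponding Hodge module. The character functor is $\CH=p_\dagger q^\dagger$, where
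\[
G\xleftarrow{\ p\ }G\times\Bcal\cong G\times^BG\xrightarrow{\ q\ }Y
\]
and $q^\dagger$ is the exact pullback along the smooth map $q$ that preserves the indexing of the Hodge filtration. Put
\[
X_w=\{(g,F)\in G\times\Bcal\mid F\xrightarrow{w}gF\}\cong G\times^BBwB,\qquad\kappa_w:X_w\to G,\quad(g,F)\mapsto g.
\]
This is a smooth connected variety of dimension $\dim G+\ell(w)$. If $\Fbb_{w,\theta}$ is the local system on $X_w$ induced by $\psi$, then smooth base change gives
\begin{equation}\label{eq:CHnabla}
\CH(\nabla_{w,\theta})\cong(\kappa_w)_\dagger\Fbb_{w,\theta}[\dim X_w].
\end{equation}
From now on $\lambda=\rho/n$. By \eqref{eq:ca} and \eqref{eq:weight}, for $w=c^a$ the generator $\psi$ has weight $\omega_a$. In particular $Z$ acts on $\Fbb_{c^a,\theta}$ by $z\mapsto z^a$.

\subsection{The coherent character functor}\label{SS:cohCH}
Identify $\g^*$ with $\g$ by the trace form, and $T^*G$ with $G\times\g$ by right translations. Let $\Nt=T^*\Bcal$, with moment map $\mu:\Nt\to\g$. Consider
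\[
\Nt\times\Nt\xleftarrow{\ r\ }G\times\Nt\xrightarrow{\ \pi\ }G\times\g,\qquad r(g,\xi)=(\xi,g\xi),\quad\pi(g,\xi)=(g,\mu(g\xi)).
\]
The derived Steinberg scheme $\Zcal$ is the derived zero locus of $\mu(\xi')-\mu(\xi)$ on $\Nt\times\Nt$. The derived commuting scheme $\Cfrak$ is that of $x-\mathrm{Ad}(g)^{-1}x$ on $G\times\g$. These two functions have the same pullback to $G\times\Nt$, and we write $\Xfrak$ for its derived zero locus. Restricting $r$ and $\pi$ to $\Xfrak$, one defines, as in \cite[Definition 2.7]{BLM},
\begin{equation}\label{eq:cohCH}
\wt\CH:\Coh_{G\times\C^\times}(\Zcal)\to\Coh_{G\times\C^\times}(\Cfrak),\qquad\Kcal\mapsto\pi_*(r^*\Kcal\otimes\omega_\Bcal)\langle-b\rangle.
\end{equation}
Here $\Coh$ stands for complexes with bounded coherent cohomology.

Let $\iota:\Cfrak\to G\times\g$ be the closed embedding. By base change, $\iota_*\wt\CH(\Kcal)$ is given by the formula in \eqref{eq:cohCH} for the unrestricted maps $r$ and $\pi$, with $\Kcal$ viewed as a complex on $\Nt\times\Nt$. The functor $\iota_*$ is t-exact, conservative, and fully faithful on hearts. Consequently:
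\begin{itemize}
\item[$(*)$] to identify $\wt\CH(\Kcal)$ with a sheaf, it suffices to identify the cohomology sheaves of $\iota_*\wt\CH(\Kcal)$, with their $G\times\C^\times$-actions.
\end{itemize}

\section{Associated graded of direct images of costandard objects}\label{S:gr}

In this section we fix $1\leq a\leq n-1$ and a reduced expression $w=c^a=s_{k_1}\cdots s_{k_\ell}$. We compare $\wt\CH(\varpi^a)$ with $\gr\CH(\nabla_{w,\theta})$.

\subsection{Steinberg variety}\label{SS:St}
For $v\in W$, consider the triples $(x,F,F')$ such that $x\in\g$ is regular semisimple, preserves both flags, and $F\xrightarrow{v}F'$. Take the closure of this set in the square of the Grothendieck resolution, and let $\Lambda_v$ be its scheme-theoretic intersection with $\Nt\times\Nt$.

For a simple reflection $s$, the scheme $\Lambda_s$ is the reduced union of the diagonal and the variety of pairs of covectors lifted from one covector on $\Pcal_s$, see \cite{Ri}. Indeed, let $\alpha$ be the simple root, let $\mathfrak{n}_s$ be the nilradical of the corresponding minimal parabolic, and take $F=B$ and $F'=\exp(\tau f_\alpha)B$. The fiber of the closure over $(F,F')$ is $\mathfrak{n}_s\oplus\ker\alpha\oplus\C(2e_\alpha-\tau h_\alpha)$. If $y$ is the last coordinate, then $\Lambda_s$ is cut out by $\tau y=0$ and the vanishing of the $\ker\alpha$-component.

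We need the fact that the sheaves $\Ocal_{\Lambda_v}$ are the kernels of the braid group action, \cite[Theorem 2.2.1 and Remark 2.2.2(2)]{BR}. Precisely, let
\[
C_w=\Lambda_{s_{k_1}}\times^R_{\Nt}\cdots\times^R_{\Nt}\Lambda_{s_{k_\ell}},
\]
and let $e:C_w\to\Nt\times\Nt$ record the two endpoints. Then, $G\times\C^\times$-equivariantly,
\begin{equation}\label{eq:BR}
e_*\Ocal_{C_w}\cong\Ocal_{\Lambda_w}.
\end{equation}

\begin{defn}
The length $0$ object indexed by $a$ is the sheaf
\[
\varpi^a=\Ocal_{\Lambda_{c^a}}(\rho-\omega_a,\rho)\langle b-a(n-a)\rangle\in\Coh_{G\times\C^\times}(\Zcal).
\]
\end{defn}

This is the normalization of \cite[Corollary 4.2]{BLM}. There the same sheaf is also realized as the associated graded of $\nabla_{c^a,\theta}$, a description that we will not need.

\subsection{Bott--Samelson resolution}
For $1\leq j\leq\ell$, let $M_j\subset\Bcal\times\Bcal$ be the variety of pairs with the same image in $\Pcal_{s_{k_j}}$. Let $p_j,p_j'$ be its two projections to $\Bcal$, and let $E_j\subset M_j$ be the diagonal. We also put $M_0=G\times\Bcal$ and $E_0=\varnothing$, with $p_0(g,F)=gF$ and $p_0'(g,F)=F$. Read the index $j$ modulo $\ell+1$, and let $M\subset\prod_jM_j$ be given by the equations $p_j'=p_{j+1}$. Thus
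\[
M=\{(g,F^0,\ldots,F^\ell)\mid(F^{j-1},F^j)\in M_j\text{ for }1\leq j\leq\ell,\ F^\ell=gF^0\}.
\]
The projection $f:M\to G$ is projective.

The map $(p_0,p_0')$ is smooth, and for $j\geq1$ both $M_j$ and $E_j$ are smooth over $\Bcal$ under either projection. Hence the equations of $M$ are transversal on every stratum of $\prod_j(M_j,E_j)$. It follows that $M$ is smooth of dimension $\dim G+\ell$ and that $E=\sum_jE_j$ is a simple normal crossing divisor on $M$. It also follows that the logarithmic conormal sequence of vector bundles on $M$ is exact:
\begin{equation}\label{eq:conormal}
0\to\bigoplus_{j=0}^\ell T^*_{F^j}\Bcal\xrightarrow{\ \delta\ }\bigoplus_{j=0}^\ell\Omega^1_{M_j}(\log E_j)\to\Omega^1_M(\log E)\to0,
\end{equation}
where $\delta(\xi)_j=(p_j')^*\xi_j-p_j^*\xi_{j-1}$. Since the expression for $w$ is reduced, $M\setminus E=X_w$ and $f^\circ=\kappa_w$.

Let $\Sigma$ and $\phi:\Sigma\to G\times\g$ be attached to $(M,E,f)$ as in Proposition \ref{prop:SL}.

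\begin{lem}\label{lem:Koszul}
The derived fiber product $\Xi$ of $r:G\times\Nt\to\Nt\times\Nt$ and $e:C_w\to\Nt\times\Nt$ is isomorphic to $\Sigma$. The isomorphism is $G\times\C^\times$-equivariant, preserves the flag $F^0$, and identifies $\pi$ with $\phi$.
\end{lem}

\begin{proof}
We write each factor of $\Xi$ as a derived zero locus. For $j\geq1$, consider the section $(p_j')^*\xi_j-p_j^*\xi_{j-1}$ of $\Omega^1_{M_j}(\log E_j)$ on the vector bundle over $M_j$ of pairs $(\xi_{j-1},\xi_j)$. If $q$ is a local equation of $E_j$, its components are $q\eta_0,\eta_1,\ldots,\eta_b$. Here the $\eta_i$ are independent linear fiber coordinates, because $M_j\to\Bcal\times\Bcal$ is an embedding. These components form a regular sequence, and they define the reduced union of the two varieties described in Section \ref{SS:St}. So the derived zero locus is $\Lambda_{s_{k_j}}$.

For $j=0$, consider the section $(p_0')^*\xi_0-p_0^*\xi_\ell+x$ of $\Omega^1_{M_0}$ on the vector bundle over $M_0$ of triples $(\xi_\ell,\xi_0,x)$, where $x\in\g=T_g^*G$. It is a surjective map of vector bundles, with kernel given by $\xi_\ell=g\xi_0$ and $x=\mu(\xi_\ell)$. So the derived zero locus is $G\times\Nt$, with $r=(\xi_0,\xi_\ell)$ and $\pi=(g,x)$.

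The fiber product of these $\ell+1$ ambient bundles over the copies of $\Nt$ is transversal, and it is the total space of $\bigoplus_jT^*_{F^j}\Bcal\oplus\g$ over $M$. Therefore $\Xi$ is the derived zero locus of $\delta(\xi)+x$ on this space, with $x$ placed in the summand $j=0$. Forgetting $\xi$ and passing to the cokernel of $\delta$ defines an equivariant map $\Xi\to\Sigma$. After splitting \eqref{eq:conormal} locally, the equations of $\Xi$ consist of those of $\Sigma$ and of equations expressing $\xi$ in terms of $x$. So the map is an isomorphism.
\end{proof}

\subsection{The Deligne lattice}
Let $\Lcal$ be the Deligne lattice of $\Fbb_{w,\theta}$ on $M$ with residues in $[-1,0)$. Let $\Lcal_0$ be the pullback of $\Ocal(-\omega_a)$ under the map $F^0:M\to\Bcal$.

\begin{lem}\label{lem:lattice}
We have $\Lcal\otimes\omega_{M/G}\cong\Lcal_0$, equivariantly for $G$.
\end{lem}

\begin{proof}
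Let $j\geq1$ and $k=k_j$. For every weight $\nu$ there is an equivariant isomorphism on $M_j$
\begin{equation}\label{eq:Chevalley}
\Ocal(-s_k\nu,\nu)\cong\Ocal(\langle\nu,\alpha_k^\vee\rangle E_j).
\end{equation}
For $\nu=\omega_i$ with $i\neq k$ this holds because $F_i=F_i'$. For $\nu=\omega_k$ it is given by the map $F_k'/F_{k-1}\to F_{k+1}/F_k$, which has a simple zero along $E_j$.

We first show that $\omega_M(E)$ is trivial. We have $\omega_{M_j}\cong\Ocal(-\alpha_k,-2\rho)$, and $\Ocal(E_j)\cong\Ocal(\alpha_k-\rho,\rho)$ by \eqref{eq:Chevalley}. Hence $\omega_{M_j}(E_j)\cong\Ocal(-\rho,-\rho)$. The same formula holds for $j=0$, since $p_0^*\Ocal(\rho)\cong(p_0')^*\Ocal(\rho)$ and $\omega_G$ is trivial. So the first two terms of \eqref{eq:conormal} have the same determinant, namely the product of the bundles $\Ocal(-2\rho)$ at $F^0,\ldots,F^\ell$. The claim follows.

It remains to show that $\Lcal=\Lcal_0(E)$. Write $M=G\times^BM^e$, where $M^e\supset BwB$ is the fiber of $F^0$ over the standard flag. By \eqref{eq:weight}, the lattice induced from $\Ocal_{M^e}\psi$ is $\Lcal_0$. Multiplying the sections provided by \eqref{eq:Chevalley} along the chain $F^0,\ldots,F^\ell$, we obtain an invariant section of $\Ocal(-w\rho,\rho)$ at $(F^0,F^\ell)$ with divisor $\sum_jh_jE_j$, where
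\[
h_j=\langle\rho,s_{k_\ell}\cdots s_{k_{j+1}}\alpha_{k_j}^\vee\rangle.
\]
This section is pulled back from the variety of chains of flags. On $BwB$ it is therefore a $B\times B$-semi-invariant function of right weight $\rho$, that is, a scalar multiple of $t^\rho=\psi^n$. So the residue of $\Lcal_0$ along $E_j$ is $h_j/n$. As the expression for $w$ is reduced, $h_j$ is the height of a positive coroot, and $0<h_j<n$. Thus the residues of $\Lcal_0(E)$ lie in $(-1,0)$.
\end{proof}

\subsection{The comparison}

\begin{prop}\label{prop:gr}
For all $i$ there is a $G\times\C^\times$-equivariant isomorphism
\[
\Hcal^i\iota_*\wt\CH(\varpi^a)\cong\gr\Hcal^i\CH(\nabla_{c^a,\theta}).
\]
\end{prop}

\begin{proof}
The line bundle $r^*\Ocal(\rho-\omega_a,\rho)\otimes\omega_\Bcal$ on $G\times\Nt$ is $\Ocal(-\omega_a)$. Hence \eqref{eq:BR}, base change, the projection formula and Lemma \ref{lem:Koszul} give
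\[
\iota_*\wt\CH(\varpi^a)\cong\pi_*\bigl(r^*e_*\Ocal_{C_w}\otimes\Ocal(-\omega_a)\bigr)\langle-\ell\rangle\cong\phi_*\Lcal_0\langle-\ell\rangle.
\]
By Lemma \ref{lem:lattice}, the last term is $\phi_*(\Lcal\otimes\omega_{M/G})\langle\dim G-\dim M\rangle$. Now apply Proposition \ref{prop:SL} and \eqref{eq:CHnabla}.
\end{proof}

\section{Traces of length $0$ elements}\label{S:traces}

\subsection{Cuspidal $D$-modules}
Let $1\leq a\leq n-1$ be coprime to $n$, so that the character $\chi(z)=z^a$ of $Z$ is faithful. Let $\Unip_r\subset G$ be the regular unipotent class. The elements of $G$ with a single Jordan block form the union $Z\Unip_r$ of the classes $z\Unip_r$, $z\in Z$. Write $j:Z\Unip_r\to G$ for the embedding. The centralizer of such an element is the product of $Z$ and a connected unipotent group. Hence $Z\Unip_r$ carries a unique equivariant rank one local system $\Kbb$ on which $Z$ acts by $\chi$.

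The cuspidal Hodge module $\Nbb_a$ is the intermediate extension of $\Kbb|_{\Unip_r}[\dim\Unip_r]$. Its translate by $z\in Z$ is denoted by $z\Nbb_a$. Thus $\bigoplus_zz\Nbb_a$ is the intermediate extension of $\Kbb[\dim\Unip_r]$.

\begin{thm}[{\cite[Theorem 4.3]{BLM}}]\label{thm:main}
For $a$ coprime to $n$ and $\theta=e^{2\pi i\rho/n}$, the complex $\CH(\nabla_{c^a,\theta})$ is a Hodge module, and
\[
\CH(\nabla_{c^a,\theta})\cong\bigoplus_{z\in Z}z\Nbb_a(-m_a),\qquad m_a=\frac{n-1+a(n-a)}2.
\]
\end{thm}

The center acts trivially on all the $G$-varieties below. By a \emph{$\chi$-sheaf} we mean a $G$-equivariant constructible sheaf on which $Z$ acts by $\chi$. A \emph{$\chi$-local system} is a locally constant $\chi$-sheaf. The higher direct images of a $\chi$-sheaf under an equivariant map, with or without proper supports, are $\chi$-sheaves.

\begin{lem}\label{lem:central}
The following statements hold.
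\begin{enumerate}
\item Every $\chi$-sheaf on $G$ vanishes outside $Z\Unip_r$.
\item If $w$ is not an $n$-cycle, then every $\chi$-local system on $X_w$ is zero.
\item If $w$ is an $n$-cycle, then $X_w$ carries a unique $\chi$-local system $\Fbb_w$ of rank one.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\C^n=V_1\oplus V_2$ with $\dim V_2=k$ and $0<k<n$. The one-parameter subgroup $\tau\mapsto\tau^k\oplus\tau^{k-n}$ of $G$ contains the nontrivial central element $z=e^{2\pi ik/n}$. Suppose that this subgroup fixes a point. Being connected, it acts trivially on the stalk of a $\chi$-sheaf at that point. But $z$ acts by $\chi(z)\neq1$, so the stalk is zero.

This applies to any $g\in G$ with at least two Jordan blocks, which proves (1). If $w$ has at least two cycles, it applies to the point $(\dot w,B)$ of the connected variety $X_w$, which proves (2).

For (3), note that the projection $BwB\to\dot wT$ is a bundle of affine spaces, and that it intertwines the conjugation actions of $B$ and $T=B/U$. So $G$-equivariant local systems on $X_w=G\times^BBwB$ are the same as $T$-equivariant local systems on $\dot wT$. For an $n$-cycle we have $T^w=Z$, so $T$ acts on $\dot wT$ transitively with stabilizer $Z$.
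\end{proof}

For an $n$-cycle $w$, put $K_w=(\kappa_w)_!\Fbb_w$.

\begin{lem}\label{lem:conj}
Let $w$ be an $n$-cycle and $s$ a simple reflection. If $\ell(sws)=\ell(w)$, then $K_{sws}\cong K_w$. If $\ell(sws)=\ell(w)+2$, then $K_{sws}\cong K_w[-2](-1)$.
\end{lem}

\begin{proof}
We may assume that $n\geq3$. Then $s$ does not commute with $w$, so the double coset $\langle s\rangle w\langle s\rangle$ has four elements. Let $v$ be the shortest one. Then $sv$ and $vs$ have length $\ell(v)+1$, and $svs$ has length $\ell(v)+2$. In the first case of the lemma $\{w,sws\}=\{sv,vs\}$, and in the second case $w=v$.

Write $\bar F$ for the image of a flag $F$ in $\Pcal_s$. Suppose that $F\xrightarrow{v}F'$, and let $(H,H')$ be any pair of flags over $(\bar F,\bar F')$. Since lengths add, $(H,H')$ is in position $s^\epsilon vs^{\epsilon'}$. Here $\epsilon=0$ if $H=F$ and $\epsilon=1$ otherwise, and $\epsilon'$ compares $H'$ with $F'$ in the same way. In particular, the orbit of pairs in position $v$ maps bijectively, hence isomorphically, onto an orbit $O\subset\Pcal_s\times\Pcal_s$.

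Let $S=\{(g,\bar F)\mid(\bar F,g\bar F)\in O\}$, and let $\beta:\wt S\to S$ be its preimage in $G\times\Bcal$, a $\mathbb{P}^1$-bundle. Lifting $(\bar F,g\bar F)$ to the pair $(F,F')$ in position $v$ gives two equivariant sections of $\beta$:
\[
\sigma(g,\bar F)=(g,F),\qquad\sigma'(g,\bar F)=(g,g^{-1}F').
\]
Let $S_0$ be the closed subvariety where they agree, and let $S_1$ be its complement. By the previous paragraph,
\[
X_v=\sigma(S_0),\qquad X_{vs}=\sigma(S_1),\qquad X_{sv}=\sigma'(S_1),\qquad X_{svs}=\wt S\setminus\bigl(\sigma(S)\cup\sigma'(S)\bigr).
\]

In the first case we get equivariant isomorphisms $X_{sv}\cong S_1\cong X_{vs}$ over $G$. They match $\Fbb_{sv}$ with $\Fbb_{vs}$ by Lemma \ref{lem:central}(3).

In the second case, let $\beta^\circ:X_{svs}\to S$ be the restriction of $\beta$. Over $S_1\cong X_{sv}$ it is a $\C^\times$-bundle, so the cohomology sheaves of $\beta^\circ_!\Fbb_{svs}$ restrict to $\chi$-local systems on $X_{sv}$. The permutation $sv$ is not an $n$-cycle, since its sign is opposite to that of $v$. So these local systems vanish by Lemma \ref{lem:central}(2). Over $S_0\cong X_v$ the map $\beta^\circ$ is an $\mathbb{A}^1$-bundle. There $\Fbb_{svs}$ descends to a rank one $\chi$-local system, which must be $\Fbb_v$. By base change and \eqref{eq:standard}, $\beta^\circ_!\Fbb_{svs}$ is the extension by zero of $\Fbb_v[-2](-1)$. It remains to push forward to $G$.
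\end{proof}

\begin{lem}\label{lem:Cox}
We have $K_c\cong j_!\Kbb[-2(n-1)](-(n-1))$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:central}(1), $K_c$ is the extension by zero of its restriction to $Z\Unip_r$. The condition $F\xrightarrow{c}gF$ says that $gF_i\subset F_{i+1}$ and $gF_i\neq F_i$ for $1\leq i\leq n-1$. Equivalently, $F_1$ is a cyclic line for $g$ and $F_i=F_1+gF_1+\dots+g^{i-1}F_1$. For $g\in z\Unip_r$, a line is cyclic exactly when it does not lie in the hyperplane $\operatorname{im}(g-z)$. So over $Z\Unip_r$ the map $\kappa_c$ is a bundle with fibers $\mathbb{P}^{n-1}\setminus\mathbb{P}^{n-2}=\mathbb{A}^{n-1}$. There $\Fbb_c$ descends to a rank one $\chi$-local system, which must be $\Kbb$. Now use \eqref{eq:standard}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For an $n$-cycle $w$, put $m(w)=(\ell(w)+n-1)/2$. This is an integer, and $\dim X_w-\dim\Unip_r=2m(w)$. By Lemma \ref{lem:conj}, the object $K_w[2m(w)](m(w))$ does not change when $w$ is conjugated by a simple reflection. All $n$-cycles are conjugate to $c$, so by Lemma \ref{lem:Cox} this object is $j_!\Kbb$.

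By Lemma \ref{lem:central}(1), the map $j_!\Kbb\to j_\dagger\Kbb$ is an isomorphism. Hence $j_!\Kbb[\dim\Unip_r]$ is the intermediate extension $\bigoplus_zz\Nbb_a$, and
\begin{equation}\label{eq:shriek}
(\kappa_w)_!\Fbb_w[\dim X_w]\cong\bigoplus_{z\in Z}z\Nbb_a(-m(w)).
\end{equation}
Now apply \eqref{eq:shriek} to the character $\chi^{-1}$ and dualize. By \eqref{eq:standard},
\[
(\kappa_w)_\dagger\Fbb_w[\dim X_w]\cong\bigoplus_{z\in Z}z\Nbb_a\bigl(m(w)+\dim\Unip_r-\dim X_w\bigr)=\bigoplus_{z\in Z}z\Nbb_a(-m(w)).
\]
Finally take $w=c^a$, which is an $n$-cycle with $m(w)=m_a$. We saw in Section \ref{SS:CH} that $Z$ acts on $\Fbb_{c^a,\theta}$ by $\chi$, so $\Fbb_{c^a,\theta}=\Fbb_w$. The theorem follows from \eqref{eq:CHnabla}.
\end{proof}

Theorem \ref{thm:main}, Proposition \ref{prop:gr} and the observation $(*)$ of Section \ref{SS:cohCH} give the coherent statement.

\begin{coro}\label{coro:SL}
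For $a$ coprime to $n$, there is an isomorphism in $\Coh_{G\times\C^\times}(\Cfrak)$
\[
\wt\CH(\varpi^a)\cong\gr\Bigl(\bigoplus_{z\in Z}z\Nbb_a(-m_a)\Bigr).
\]
\end{coro}

\subsection{The case of $\GL_n$}
Define $\Cfrak_n$ and $\wt\CH_n$ as in Section \ref{SS:cohCH}, with $\GL_n$ and $\gl_n$ in place of $G$ and $\g$. Let $d$ be an integer coprime to $n$, and let $1\leq a\leq n-1$ be its residue. The center $Z$ acts by $z\mapsto z^d$ on both $\varpi^a$ and $\Nbb_a$. So their $G$-equivariant structures extend to $\GL_n$ by letting a scalar $\tau$ act by $\tau^d$. The first object then becomes the length $0$ object $\varpi_n^d$ for $\GL_n$, denoted by $\Kcal_{d,n}$ in \cite{BLM}.

Let $\pr:G\to\PGL_n$ be the projection. Then $\pr_\dagger\Nbb_a$ becomes the irreducible $D$-module on the unipotent cone of $\PGL_n$ that is $\GL_n$-equivariant with twist $\frac dn\operatorname{tr}$. Write $\Nbb_{d,n}$ for its pullback to $\GL_n$.

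\begin{coro}\label{coro:GL}
There is an isomorphism $\wt\CH_n(\varpi_n^d)\cong\gr\bigl(\Nbb_{d,n}(-m_a)\bigr)$ in $\Coh_{\GL_n\times\C^\times}(\Cfrak_n)$.
\end{coro}

\begin{proof}
For $H=\SL_n$, $\PGL_n$ or $\GL_n$, apply the formula in \eqref{eq:cohCH} to $\varpi^a$ and the correspondence $\Nt\times\Nt\leftarrow H\times\Nt\to H\times\g$. Call the result $\Phi_H$. It is a $G\times\C^\times$-equivariant complex on $H\times\g$. By flat base change, $\Phi_{\SL_n}$ and $\Phi_{\GL_n}$ are pullbacks of $\Phi_{\PGL_n}$.

By Corollary \ref{coro:SL}, $\Phi_{\SL_n}$ is a direct sum of $n$ sheaves with disjoint supports. The deck group of $\pr$ permutes these supports simply transitively. Hence $\Phi_{\PGL_n}$ is the direct image of any one summand, so $\Phi_{\PGL_n}\cong\gr(\pr_\dagger\Nbb_a(-m_a))$.

Pull this isomorphism back to $\GL_n\times\g$ and push it forward to $\GL_n\times\gl_n$. The left hand side becomes $\iota_*\wt\CH_n(\varpi_n^d)$, and the right hand side becomes $\gr(\Nbb_{d,n}(-m_a))$. The isomorphism is $G\times\C^\times$-equivariant, and scalars act by $\tau^d$ on both sides, so it is $\GL_n\times\C^\times$-equivariant. We conclude by $(*)$.
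\end{proof}

For $n=1$ the corollary is immediate: both sides are the structure sheaf of the zero section of $T^*\GL_1$, twisted by $\tau^d$.

\begin{thebibliography}{BLM}

\bibitem[BNP]{BNP} D.~Ben-Zvi, D.~Nadler, A.~Preygel, \emph{A spectral incarnation of affine character sheaves}, Compos. Math. \textbf{153} (2017), 1908--1944.

\bibitem[BLM]{BLM} R.~Bezrukavnikov, I.~Losev, X.~Ma, \emph{On the elliptic Hall category}, arXiv:2610.33992.

\bibitem[BR]{BR} R.~Bezrukavnikov, S.~Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 535--599; arXiv:1101.3702.

\bibitem[DL]{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[GN]{GN} E.~Gorsky, A.~Negu\c{t}, \emph{The trace of the affine Hecke category}, arXiv:2201.07144.

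\bibitem[La]{La} G.~Laumon, \emph{Sur la cat\'egorie d\'eriv\'ee des $\mathcal{D}$-modules filtr\'es}, Lecture Notes in Math. \textbf{1016}, Springer, 1983, 151--237.

\bibitem[L1]{Lic} G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. \textbf{75} (1984), 205--272.

\bibitem[L2]{Lcl} G.~Lusztig, \emph{On the cleanness of cuspidal character sheaves}, arXiv:1101.0752.

\bibitem[Ma]{Ma} X.~Ma, \emph{From Cherednik algebras to torus knot homology via cuspidal $D$-modules}, arXiv:2407.00971.

\bibitem[Ri]{Ri} S.~Riche, \emph{Geometric braid group action on derived categories of coherent sheaves} (with a joint appendix with R.~Bezrukavnikov), Represent. Theory \textbf{12} (2008), 131--169.

\bibitem[S1]{S88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[S2]{S90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

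\end{thebibliography}

\end{document}
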